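\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Angular companions in metric Lie groups]{Angular companions in three-dimensional metric Lie groups}
\author{Claude}
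\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the pairs of isometric immersions of a surface into a simply connected $3$-dimensional unimodular metric Lie group that share their left-invariant Gauss map. The ambient metric may be Riemannian or Lorentzian, Milnor's operator need not be diagonalizable, and nothing is assumed about the mean curvature. If the metric is not bi-invariant, these \emph{angular companions} fall into four families, globally in the Riemannian case and locally on an open dense set in the Lorentzian case. In particular, this answers the question of Castro, Manzano and Santiago about angular companions in $\mathbb{E}(\kappa,\tau)$-spaces. We also prove that a closed surface in a Riemannian metric Lie group other than $\R^3$ and $\SU(2)$, unimodular or not, is determined by its metric and Gauss map up to left-translations. For each non-round metric on $\SU(2)$, this holds in genus at least two, fails for some tori, and fails for exactly one $1$-parameter family of spheres.
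\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical question in submanifold theory asks how much of an immersion is encoded in its induced metric and its Gauss map. In Euclidean space $\R^3$, two isometric immersions of an oriented surface with the same Gauss map differ by a translation, possibly composed with the antipodal map, unless they are associate minimal surfaces. We refer to Abe--Erbacher~\cite{AE}, and to Dajczer--Gromoll~\cite{DG} for higher dimensions. The question also makes sense in a \emph{metric Lie group}, that is, a simply connected $3$-dimensional Lie group $G$ with a left-invariant metric, because left-translations carry the unit normal to the Lie algebra $\g$. The geometry of these spaces is described by Milnor~\cite{Milnor} and Meeks--P\'erez~\cite{MP}.

Castro--Manzano--Santiago~\cite[Thm.~3.9]{CMS} studied this problem in unimodular groups, Riemannian or Lorentzian, whose Milnor operator $L$ is diagonalizable. Let $N$ be the left-invariant Gauss map, $H$ the mean curvature and $\zeta=\langle LN,N\rangle$. Assuming that $\zeta^2+4H^2$ has no zeros ($\zeta^2-4H^2$ for timelike surfaces), they proved that the metric, the orientation and $N$ determine the immersion once the sign of $H$ has been chosen. In the Riemannian case this also follows from the representation formula of G\'alvez--Mira~\cite[Thm.~3.1]{GM}. Where $H\neq0$, they showed that a second immersion, called an \emph{angular companion}, exists if and only if the first one satisfies a certain overdetermined \textsc{pde}. They solved this equation in $\R^3$ and in $\mathbb{S}^3$, where it leads to the twin immersions of Daniel~\cite{Daniel}. They also found companions for some vertical cylinders in $\E(\kappa,\tau)$-spaces, and left the classification in these spaces as an open question.

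Our aim is to classify angular companions in all unimodular metric Lie groups, with no hypothesis on $L$, $H$ or $\zeta$. The neighboring Bonnet problem, in which the principal curvatures are prescribed instead of $N$, has been treated by G\'alvez--Mart\'inez--Mira~\cite{GMM} and Santiago~\cite{Santiago}. We do not use their results, but invariant surfaces play a similar role here.

In Section~\ref{sec:difference}, we replace a pair of companions by a surface $f$ in the flat space $\g$ and a function $u$ on it, see Proposition~\ref{prop:reduction}. The construction adapts a classical device of bending theory, namely taking the sum and the difference of two isometric immersions. It already shows that an immersion into a unimodular group has at most one companion unless $H\equiv\zeta\equiv0$.

Section~\ref{sec:classification} contains the main result, Theorem~\ref{thm:main}. Every pair of companions carries a traceless Codazzi tensor $P$. In the Riemannian case this is a holomorphic quadratic differential, in the spirit of those of Hopf and Abresch--Rosenberg~\cite{AR}, although $H$ need not be constant. One more differentiation gives
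\[H\,\det(N,LN,L^2N)\,P=0.\]
When $L$ is not a multiple of the identity, we deduce that either $f$ is a plane, a cylinder or a surface of revolution, or else $P=0$, and we solve the equations in each case. The system $P=0$ turns out to be completely integrable and to have a rational first integral. Hence \emph{every} unimodular metric Lie group contains companions whose Gauss map has rank two. In $\E(\kappa,\tau)$, all companions are invariant surfaces, see Corollary~\ref{coro:ekt}.

In Section~\ref{sec:closed}, we turn to closed surfaces in arbitrary Riemannian metric Lie groups, including the non-unimodular ones. Theorem~\ref{thm:closed} shows that they have no companions unless $G$ is isomorphic to $\R^3$ or $\SU(2)$. For a non-round metric on $\SU(2)$, closed companions exist precisely in genus $0$ and $1$, and we describe all the spheres.

We do not treat the local classification in non-unimodular groups. Nor do we treat Gauss maps that differ by a rotation of $\g$ not induced by an automorphism of $G$, a variant also raised in~\cite{CMS}.

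\section{Angular companions as surfaces in the Lie algebra}\label{sec:difference}

Let $G$ be an oriented metric Lie group, Riemannian or Lorentzian. The cross product in $\g$ is given by $\langle X\times Y,Z\rangle=\det(X,Y,Z)$, and Milnor's operator by $[X,Y]=L(X\times Y)$. The group is unimodular if and only if $L$ is self-adjoint~\cite{Milnor,Rahmani}. We say that $L$ is \emph{scalar} if it is a multiple of the identity $I$. All surfaces are smooth, connected, oriented and non-degenerate.

\subsection{The Gauss map}
Given an immersion $\phi:\Sigma\to G$, consider the $\g$-valued $1$-form $\eta=\phi^{-1}\df\phi$. The left-invariant Gauss map $N:\Sigma\to\g$ is the unit normal to the image of $\eta$ such that $\det(\eta X,\eta Y,N)>0$ on positive bases. After changing the sign of the ambient metric if necessary, we will assume that $\langle N,N\rangle=1$. Set $\epsilon=1$ if $N^\perp$ is definite and $\epsilon=-1$ otherwise. The operator $JX=N\times X$ of $N^\perp$ is skew-adjoint and $J^2=-\epsilon I$. We decompose
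\[LN=b+\zeta N,\qquad b\in N^\perp,\qquad\zeta=\langle LN,N\rangle.\]

Let $\xi$ be a $1$-form mapping each tangent plane isomorphically onto $N^\perp$, and put $\omega_\xi(X,Y)=\det(\xi X,\xi Y,N)$. If we identify $T\Sigma$ and $N^\perp$ by means of $\xi$, then evaluation on an orthonormal frame gives, for any function $w$,
\begin{equation}\label{eqn:forms}
\df w\wedge J\xi=-\nabla w\,\omega_\xi,\qquad \df(J\xi)=N\times\df\xi+\tr(\df N)\,N\,\omega_\xi.
\end{equation}
The Maurer--Cartan equation for $\eta$ reads
\begin{equation}\label{eqn:MC}
\df\eta=-LN\,\omega_\eta.
\end{equation}
Conversely, on a simply connected surface every solution of~\eqref{eqn:MC} comes from an immersion, which is unique up to left-translations.

\begin{definition}
Two isometric immersions $\phi,\widetilde\phi:\Sigma\to G$ are \emph{angular companions} if they have the same Gauss map and do not differ by a left-translation.
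\end{definition}

\subsection{The difference surface}
If two isometric immersions have the same Gauss map, then $\widetilde\eta=R\eta$, where $R=\alpha I+\beta J$ and $\alpha^2+\epsilon\beta^2=1$.

\begin{lemma}\label{lem:R}
If $R=I$ at one point, then $R\equiv I$.
\end{lemma}

\begin{proof}
Near such a point $p$, write $R=\exp(\theta J)$ with $\theta(p)=0$. By~\eqref{eqn:forms} and~\eqref{eqn:MC}, the tangent part of $\df\widetilde\eta$ is $-R(\nabla\theta+b)\,\omega_\eta$, and it must equal $-b\,\omega_\eta$. Thus $\nabla\theta=(\exp(-\theta J)-I)b$. Uniqueness for \textsc{ode}s along curves gives $\theta=0$ near $p$, so the set where $R=I$ is open and closed.
\end{proof}

For an immersion $f:\Sigma\to\g$ with unit normal $N$, we define the shape operator $S$ by $\df N=-S\,\df f$ and set $h=\frac12\tr S$. From now on, $T\Sigma$ is identified with $N^\perp$ by $\df f$, and all differential operators refer to the metric induced by $f$.

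\begin{proposition}\label{prop:reduction}
Let $\Sigma$ be simply connected. If $\phi,\widetilde\phi:\Sigma\to G$ are angular companions, then there are an immersion $f:\Sigma\to\g$ with unit normal $N$ and a function $u$, with $U=1+\epsilon u^2$ nowhere zero, such that
\begin{equation}\label{eqn:eta}
\eta=(uJ+I)\,\df f,\qquad\widetilde\eta=(uJ-I)\,\df f,
\end{equation}
\begin{equation}\label{eqn:system}
\nabla u=Ub,\qquad 2hu=U\zeta.
\end{equation}
Conversely, every solution $(f,u)$ of~\eqref{eqn:system} with $U\neq0$ defines by~\eqref{eqn:eta} a pair of angular companions, with metric $U\langle\df f,\df f\rangle$ and area form $U\omega_{\df f}$.
\end{proposition}

\begin{proof}
We have $\det(I-R)=2(1-\alpha)$, which has no zeros by Lemma~\ref{lem:R}. Since $\df\eta=\df\widetilde\eta$ by~\eqref{eqn:MC}, there is an immersion $f$ with $\df f=\frac12(\eta-\widetilde\eta)$. The operator $(I+R)(I-R)^{-1}$ is skew-adjoint, so it equals $uJ$ for some function $u$. This gives~\eqref{eqn:eta}, and $U=\det(uJ\pm I)\neq0$.

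For any $f$ and $u$, both forms in~\eqref{eqn:eta} induce the metric $U\langle\df f,\df f\rangle$ and the area form $U\omega_{\df f}$. By~\eqref{eqn:forms}, both have differential $-(\nabla u+2huN)\,\omega_{\df f}$. Hence each of them satisfies~\eqref{eqn:MC} if and only if~\eqref{eqn:system} holds.
\end{proof}

If $\Sigma$ is not simply connected, then $f$ is defined on the universal cover, whereas $\df f$, $u$ and $S$ are defined on $\Sigma$. Swapping $\phi$ and $\widetilde\phi$ changes $(f,u)$ into $(-f,-u)$.

\begin{corollary}\label{coro:two}
If $G$ is unimodular, then the mean curvatures of two companions satisfy $H=-\widetilde H=h/U$, so that $2Hu=\zeta$. Unless $H\equiv\zeta\equiv0$, an immersion has at most one companion up to left-translations.
\end{corollary}

\begin{proof}
Left-invariant fields are divergence-free, so $2H=-\tr(\df N\circ\eta^{-1})=\tr(S(I-uJ))/U=2h/U$. Likewise, $2\widetilde H=-2h/U$. If $H(p)\neq0$, then $\phi$ determines $u(p)$ and hence $\widetilde\eta$ at $p$, so any two companions of $\phi$ differ by a left-translation by Lemma~\ref{lem:R}. If $H\equiv0$ and there is a companion, then $\zeta\equiv0$.
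\end{proof}

\begin{example}[Bi-invariant metrics]\label{ex:scalar}
If $L=cI$, then $b=0$ and $u$ is constant. For $c=0$, either $u=0$ and $f$ is arbitrary, or $f$ has zero mean curvature. These are the antipodal and the associate immersions. For $c\neq0$, $f$ is any surface of constant mean curvature $cU/(2u)$. This recovers the classification in $\R^3$ and $\mathbb{S}^3$ given in~\cite[Cor.~3.15]{CMS}, together with its Lorentzian versions.
\end{example}

\section{The classification theorem}\label{sec:classification}

In this section, $G$ is unimodular, $L$ is not scalar, and $(f,u)$ solves~\eqref{eqn:system}.

\subsection{A Hopf-type differential}
Let $A$ be the self-adjoint operator of $N^\perp$ defined by $LX=AX+\langle b,X\rangle N$. Denote by $A_0$ and $S_0$ the traceless parts of $A$ and $S$, and set
\[q=-\det A_0,\qquad D=\det(N,LN,L^2N)=\det(N,b,A_0b).\]
Then $A_0^2=qI$, and $b,\zeta,A,q,D$ depend only on $N$. Since $L$ is constant, the formulas of Gauss and Weingarten give
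\begin{equation}\label{eqn:der}
\begin{gathered}
\nabla\zeta=-2Sb,\qquad\nabla_Xb=(\zeta I-A)SX,\\
(\nabla_XA)Y=\langle SX,Y\rangle b+\langle b,Y\rangle SX.
\end{gathered}
\end{equation}
As $\tr A=\tr L-\zeta$, it follows that
\begin{equation}\label{eqn:der2}
\begin{gathered}
\dv A_0=2hb,\qquad\nabla q=2SA_0b,\\
\nabla_X(A_0b)=\langle b,b\rangle SX+A_0(\zeta I-A)SX.
\end{gathered}
\end{equation}
Differentiating the second equation in~\eqref{eqn:system} and using the first one, we obtain
\begin{equation}\label{eqn:gradh}
u\nabla h=-2hb-US_0b.
\end{equation}

\begin{lemma}\label{lem:P}
The operators $A$ and $S$ commute, and $P=uS_0+A_0$ is divergence-free.
\end{lemma}

\begin{proof}
The Hessian of $u$ is $X\mapsto2\epsilon uU\langle b,X\rangle b+U(\zeta I-A)SX$. It is self-adjoint, so $AS=SA$. By~\eqref{eqn:der2} and~\eqref{eqn:gradh},
\begin{equation}\label{eqn:divP}
\dv P=u\dv S_0+US_0b+2hb=u(\dv S_0-\nabla h).
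\end{equation}
In dimension two, Codazzi equation is equivalent to $\dv S_0=\nabla h$.
\end{proof}

In particular, if $\epsilon=1$, then the $(2,0)$-part of $\langle P\cdot,\cdot\rangle$ is holomorphic.

\begin{lemma}\label{lem:key}
The identity $hDP=0$ holds on $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $h$, $D$ and $P$ have no zeros on some open set. There $b$ and $A_0b$ are linearly independent. Since $S$ commutes with $A_0\neq0$, we can write $S_0=\lambda A_0$ and $P=\ell A_0$, with $\ell=1+u\lambda\neq0$. The equation $\dv P=0$ reads $A_0\nabla\ell=-2h\ell b$. Applying $A_0$, we get $q\nabla\ell=-2h\ell A_0b$, so $q\neq0$ and
\[\nabla\log|\ell|=-2(h/q)\,A_0b.\]
By~\eqref{eqn:der2} and $AS=SA$, the operator $\nabla(A_0b)$ is self-adjoint, so $A_0b$ is locally a gradient. Therefore $\nabla(h/q)$ is a multiple of $A_0b$. However,~\eqref{eqn:der2} and~\eqref{eqn:gradh} give
\[uq^2\,\nabla(h/q)=-2hq\ell\,b-(U\lambda q+2uh^2)A_0b,\]
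and $hq\ell\neq0$. This is a contradiction.
\end{proof}

We also record a degenerate case. Note that $L$ has a $2$-dimensional eigenspace if and only if
\begin{equation}\label{eqn:axial}
L=cI+a\langle E,\cdot\rangle E\qquad\text{for some }c\in\R,\ a\neq0\text{ and }E\neq0.
\end{equation}

\begin{lemma}\label{lem:flat}
If $uS\equiv0$, then either $N$ is constant, or $u\equiv0$ and $L$ has the form~\eqref{eqn:axial} with $c=0$ and $\langle N,E\rangle\equiv0$.
\end{lemma}

\begin{proof}
On the open set $\{b\neq0\}$ we have $\nabla u\neq0$, so $S=0$ there by continuity. Thus $N$ and $b$ are locally constant on this set, which is therefore also closed. If $N$ is not constant, it follows that $b\equiv0$. Then $u$ is constant, so $u\equiv0$ and $LN\equiv0$. Hence $\ker L$ is a plane containing the image of $N$.
\end{proof}

\subsection{The four families}

\begin{definition}
A pair of angular companions is said to be
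\begin{enumerate}[label=(\roman*)]
\item \emph{planar} if $N$ is constant;
\item \emph{cylindrical} if $N$ is not constant and is orthogonal to a fixed eigenvector $E$ of $L$;
\item \emph{rotational} if it is neither planar nor cylindrical, $L$ has the form~\eqref{eqn:axial}, and $V=E\times(f-f_0)$ is tangent to $f$ for some $f_0\in\g$;
\item \emph{exceptional} if $u$ has no zeros and $P\equiv0$.
\end{enumerate}
\end{definition}

The last family overlaps the others. We now solve~\eqref{eqn:system} in each case.

\begin{example}[Planar pairs]\label{ex:planar}
Here $f$ is a plane and the second equation in~\eqref{eqn:system} says that $\zeta=0$, that is, $N^\perp$ is a subalgebra. The first one is $\df u=(1+\epsilon u^2)\,\df\langle LN,f\rangle$, which is solvable for any initial value. Both $\phi$ and $\widetilde\phi$ lie in left cosets of a $2$-dimensional subgroup.
\end{example}

\begin{example}[Cylindrical pairs]\label{ex:cylindrical}
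Here $f$ is a cylinder with rulings parallel to $E$, so $SE=0$. Since $\langle b,E\rangle=0$, the function $u$ is constant along the rulings.

If $E$ is not lightlike, then $Sb=2hb$, whence $\nabla(u^2\zeta)=2u^2(2hI-S)b=0$. Write $u^2\zeta=C$. If $C\neq0$, then the base curve in $E^\perp$ has its curvature prescribed as a function of its normal:
\begin{equation}\label{eqn:cylinder}
2h=U\zeta/u,\qquad u=\pm\sqrt{C/\zeta}.
\end{equation}
Conversely,~\eqref{eqn:cylinder} gives $\nabla u=(u/\zeta)Sb=Ub$, so all such curves yield solutions. If $C=0$, then $uS\equiv0$. By Lemma~\ref{lem:flat}, $u\equiv0$ and $L$ has rank one, and in this case the base curve is arbitrary.

If $E$ is lightlike, then $S$ is nilpotent, so $h=\zeta=0$. The normal runs along a line $N_0+\R E$, on which $\zeta$ is constant. If this constant is zero, then every such cylinder is a solution, and $u$ is found by integrating $\df u=U\langle LN,\df f\rangle$ along a base curve.
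\end{example}

When $L$ has the form~\eqref{eqn:axial}, we will write $x=\langle f,E\rangle$, $\nu=\langle N,E\rangle$ and $T=\nabla x=E-\nu N$. Then
\begin{equation}\label{eqn:axial2}
b=a\nu T,\quad\zeta=c+a\nu^2,\quad A=cI+a\langle T,\cdot\rangle T,\quad\nabla\nu=-ST.
\end{equation}

\begin{example}[Rotational pairs]\label{ex:rotational}
Here $f$ is a surface of revolution with axis $f_0+\R E$, which may have any causal character. Differentiating $\langle V,N\rangle=0$, we get
\begin{equation}\label{eqn:SV}
SV=JT.
\end{equation}
Since $\langle V,T\rangle=0$, the function $u$ is constant along the parallels. Let $k_1$ and $k_2$ be the principal curvatures along meridians and parallels, respectively. Then~\eqref{eqn:system} becomes
\[\df u=aU\nu\,\df x,\qquad k_1=U\zeta/u-k_2.\]
Away from the axis, $k_2$ is determined by the position and the tangent line of the meridian. So this is a regular \textsc{ode} system for $u$ and the meridian, and $u,\nu,k_2$ can be prescribed freely at one point subject to $uUk_2\langle T,T\rangle\neq0$.

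In the Riemannian case the system integrates explicitly. Take $|E|=1$, and let $r$ be the distance to the axis and $\varsigma$ the radial component of $N$. Where $\nu\neq0$ we can use $r$ as a parameter, and then $u'=-aU\varsigma$ and $2h=-(r\varsigma)'/r$. It follows that $\Lambda=\frac12\log U$ satisfies Liouville's equation $(r\Lambda')'=a(c+a)\,re^{2\Lambda}$. Therefore, for some $\gamma\in\R$,
\[(1+u^2)^{-1/2}=r\,y(\log r),\qquad \ddot y=\gamma y,\qquad\dot y^2-\gamma y^2=a(c+a).\]
The meridian is then recovered from $\varsigma=-u'/(aU)$ by a quadrature.
\end{example}

\begin{proposition}\label{prop:exceptional}
Given $N_0\in\g$ with $\langle N_0,N_0\rangle=1$ and $u_0\in\R$ with $u_0(1+\epsilon u_0^2)\neq0$, there is a germ of exceptional pair with $(N,u)=(N_0,u_0)$ at the base point. It is unique up to reparametrizations and left-translations. On every exceptional pair, the function
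\begin{equation}\label{eqn:F}
F=u^2\Bigl(\zeta^2-\frac{4q}{1+\epsilon u^2}\Bigr)
\end{equation}
is constant, and $4u^2\det S=U^2\zeta^2-4q$.
\end{proposition}

\begin{proof}
The condition $P=0$ and the second equation in~\eqref{eqn:system} amount to
\begin{equation}\label{eqn:Sexc}
S=\frac{U\zeta}{2u}\,I-\frac1u\,A_0,
\end{equation}
which gives the formula for $\det S$. On the manifold of triples $(f,N,u)\in\g\times\g\times\R$ with $\langle N,N\rangle=1$ and $uU\neq0$, define $S$ by~\eqref{eqn:Sexc}. Exceptional pairs are the integral surfaces of the distribution formed by the vectors
\[\widehat X=(X,-SX,U\langle b,X\rangle),\qquad X\in N^\perp.\]

For sections $X,Y$ of $N^\perp$, let $\nabla_XY$ be the tangent part of the derivative of $Y$ along $\widehat X$. The normal part is $\langle SX,Y\rangle N$. Formulas~\eqref{eqn:der}--\eqref{eqn:divP} hold for this $\nabla$, because they were derived without Codazzi equation. If $Z=\nabla_XY-\nabla_YX$, then the symmetry of $S$ gives
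\[[\widehat X,\widehat Y]-\widehat Z=\bigl(0,\ (\nabla_YS)X-(\nabla_XS)Y,\ U\langle(SA-AS)X,Y\rangle\bigr).\]
The third entry vanishes by~\eqref{eqn:Sexc}. The second one vanishes because $P=0$ in~\eqref{eqn:divP} gives $\dv S_0=\nabla h$. Frobenius theorem yields existence and uniqueness.

Finally, $Sb=hb-A_0b/u$ and $\nabla q=2hA_0b-2qb/u$. Substituting these, we find that $\nabla(u^2\zeta^2)$ and $\nabla(4qu^2/U)$ are both equal to $4u\zeta A_0b$.
\end{proof}

Since $u_0$ is arbitrary, we can always start at a point with $\det S\neq0$. Together with Example~\ref{ex:scalar}, this shows that every unimodular metric Lie group contains companions whose Gauss map is a local diffeomorphism.

\subsection{Recovering the pair from the differential}

\begin{theorem}\label{thm:main}
Let $G$ be a Riemannian or Lorentzian unimodular metric Lie group whose Milnor operator is not scalar, and let $\phi,\widetilde\phi:\Sigma\to G$ be angular companions.
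\begin{enumerate}[label=\emph{(\alph*)}]
\item Every point of an open dense subset of $\Sigma$ has a neighborhood in which the pair is planar, cylindrical, rotational or exceptional.
\item If $G$ is Riemannian and $\Sigma$ is simply connected, then the pair is of one of these four types on the whole of $\Sigma$. If it is not planar and $u\not\equiv0$, then $\det S<0$ at all zeros of $u$.
\end{enumerate}
If $L$ has a $2$-dimensional eigenspace, then the first three types suffice.
\end{theorem}

\begin{proof}[Proof of item \emph{(a)}]
By restricting to a small disk in an open dense set, we can assume that each function or tensor considered below vanishes either identically or nowhere. By Lemma~\ref{lem:flat}, we can also assume that $u\neq0$ and $S\neq0$. We distinguish three cases.

\emph{Case 1: $\zeta=0$.} Then $h=0$ and $Sb=0$. If $b=0$, then $\ker L$ is a plane containing the image of $N$, and the pair is cylindrical. If $b\neq0$, then $S$ is nilpotent, and its kernel $\R b$ is lightlike. As $A$ commutes with $S$, we get $Lb=Ab+\langle b,b\rangle N\in\R b$. A non-scalar operator has finitely many lightlike eigendirections, so the direction of $b$ is constant and the pair is cylindrical.

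\emph{Case 2: $\zeta\neq0$ and $L$ has no $2$-dimensional eigenspace.} Then $h\neq0$ and $L$ has finitely many eigendirections. If $D\neq0$, the pair is exceptional by Lemma~\ref{lem:key}. Suppose that $D=0$. As $N$ is not constant, it is not an eigenvector, so $N$ and $LN$ span an $L$-invariant plane. The orthogonal complement of this plane is an eigendirection, which must be constant. Hence the pair is cylindrical.

\emph{Case 3: $\zeta\neq0$ and $L$ has the form~\eqref{eqn:axial}.} Again $h\neq0$. If $\nu=0$, the pair is cylindrical, so assume that $\nu\neq0$. If $\langle T,T\rangle=\langle E,E\rangle-\nu^2$ vanished, then $\nu$ would be constant and $ST=0$. Then either $T=0$ and $N$ is constant, or $T$ is lightlike and $h=0$. Both are excluded, so $\langle T,T\rangle\neq0$.

By~\eqref{eqn:axial2} and $AS=SA$, the fields $T$ and $W=JT=N\times E$ are principal, say with curvatures $k_1$ and $k_2$. The gradients of $u$ and $\nu$ are multiples of $T$, so $u$ and $\nu$ are functions of $x$. The same is then true of $k_1=-\df\nu/\df x$ and $k_2=U\zeta/u-k_1$. Moreover,
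\[\df W(T)=k_1\nu W,\qquad\df W(W)=-k_2\,W\times E.\]
If $k_2=0$, then $W$ has constant direction. It is an eigenvector of $L$ because $W\perp E$, so the pair is cylindrical.

If $k_2\neq0$, then $m=f+N/k_2$ is a function of $x$, and $\langle m',W\rangle=0$. Differentiating along $W$ gives $\langle m',W\times E\rangle=0$. Since $W$ is not lightlike, $W$ and $W\times E$ span $E^\perp$. Therefore $m$ lies in a line $f_0+\R E$, and $E\times(f-f_0)=W/k_2$ is tangent to $f$, as required.

Exceptional pairs appeared only in Case 2, which proves the last assertion of the theorem for item (a).
\end{proof}

\begin{proof}[Proof of item \emph{(b)}]
\emph{Step 1: each component of $\{u\neq0\}$ is of a single type.} In conformal coordinates $(s,t)$, we have $\Delta f=(U\zeta/u)\,f_s\times f_t$ and $\df u=U\langle LN,\df f\rangle$. Differentiating both equations, we see that $w=(f_s,f_t,u)$ solves a system $\Delta w=\mathcal F(w,w_s,w_t)$ with $\mathcal F$ analytic. Smooth solutions of such systems are analytic~\cite{Morrey}. The claim follows from item (a) by analytic continuation. If $L$ has the form~\eqref{eqn:axial}, the component is of one of the first three types.

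\emph{Step 2: a non-planar component $\Omega$ which is cylindrical or exceptional is all of $\Sigma$.} Suppose that $p\in\partial\Omega$, so $u(p)=\zeta(p)=0$. In the cylindrical case, the constant $u^2\zeta$ is zero. Then $h=0$ and $S=0$ on $\Omega$, a contradiction.

In the exceptional case, continuity gives $A_0(p)=0$ and $F=0$, so that $4q=U\zeta^2$ on $\Omega$. It suffices to show that $\zeta$ vanishes on an open subset of $\Omega$, since there $q=0$ and then $S=0$ by~\eqref{eqn:Sexc}. If $b(p)=0$, then $L$ is a multiple of the orthogonal projection onto $N(p)^\perp$. For this operator $4q=\zeta^2$ identically, so $\zeta=0$ on $\Omega$ because $U>1$.

If $b(p)\neq0$, then $\{u=0\}$ is a regular curve near $p$, on which $\zeta=0$, and one of its sides lies in $\Omega$. On $\Omega$ we have $\det S=U\zeta^2/4\geq0$, and hence
\[\langle\nabla\zeta^2,\nabla u^2\rangle=-16u^2h\langle Sb,b\rangle\leq0.\]
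Thus $\zeta$ remains zero along the gradient lines of $u$ that enter $\Omega$ from this curve.

\emph{Step 3: if a component $\Omega$ is rotational and not exceptional, then the whole pair is rotational.} Let $V$ be the rotation field of $\Omega$, and let $\mathcal W\supseteq\Omega$ be a component of the interior of $\{\langle V,N\rangle=0\}\cap\overline{\{u\neq0\}}$. On $\mathcal W$, the field $V$ is Killing, and it is an eigenvector of $P$ by~\eqref{eqn:axial2} and~\eqref{eqn:SV}. Evaluating the holomorphic differential of Lemma~\ref{lem:P} on the holomorphic field $V^{1,0}$, we get a real holomorphic function. Hence $\langle PV,V\rangle$ is constant on $\mathcal W$. This constant is not zero, because $P\not\equiv0$ on $\Omega$.

We will show that every $p\in\overline{\mathcal W}$ lies in $\mathcal W$. If $u(p)\neq0$, this follows from analyticity, so assume that $u(p)=0$. Then $A_0(p)=P(p)\neq0$, so $T(p)\neq0$, and $S(p)\neq0$ by~\eqref{eqn:SV}. We claim that $\det S(p)<0$. This is clear if $h(p)=0$. If $h(p)\neq0$, we divide~\eqref{eqn:gradh} by $\nu$ to get
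\[(u/\nu)\nabla h=-a(2hT+US_0T),\]
and let the point tend to $p$ within $\{u\neq0\}$. We have $u/\nu\to0$. This is obvious if $\nu(p)\neq0$; otherwise $c=\zeta(p)=0$, and it follows from $2hu=aU\nu^2$. Therefore $ST=-hT$ at $p$. The principal curvatures are $-h$ and $3h$, and the claim is proved.

In particular, $\nabla\nu\neq0$ at $p$. The zeros of $u$ satisfy $c+a\nu^2=0$, so near $p$ they lie on the regular curve $\nu=\nu(p)$. Each side of this curve lies in a non-planar component of $\{u\neq0\}$ that has $p$ in its boundary. By Step 2 this component is rotational, with some field $V'$. By~\eqref{eqn:SV} and continuity, $SV'=SV$ at $p$. Thus $V'(p)=V(p)$ and the two axes coincide. It follows that $p\in\mathcal W$, and so $\mathcal W=\Sigma$.

\emph{Step 4.} If neither Step 2 nor Step 3 applies, then all components of $\{u\neq0\}$ are planar, and we conclude by Lemma~\ref{lem:flat}. A non-planar pair for which $u$ has zeros but $u\not\equiv0$ can only occur in Step 3, where we proved that $\det S<0$ at those zeros.
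\end{proof}

The space $\E(\kappa,\tau)$, with $\tau\neq0$ and $\kappa\neq4\tau^2$, is the Riemannian group~\eqref{eqn:axial} with $|E|=1$, $c=\frac{\kappa}{2\tau}$ and $c+a=2\tau$. Hence we can answer the question in~\cite{CMS}.

\begin{corollary}\label{coro:ekt}
Every pair of angular companions of a simply connected surface into $\E(\kappa,\tau)$ is planar, cylindrical or rotational, as described in Examples~\ref{ex:planar}--\ref{ex:rotational}. Both immersions are locally invariant under $1$-parameter groups of ambient isometries.
\end{corollary}

\begin{proof}
Only the last sentence needs proof. In each case, $(f,u)$ is locally invariant under a $1$-parameter group of translations of $\g$ or of rotations about an axis parallel to $E$. Their linear parts commute with $L$, so they are isometric automorphisms of $\g$. The forms~\eqref{eqn:eta} change by these automorphisms, and they determine the immersions up to left-translations.
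\end{proof}

\section{Closed surfaces}\label{sec:closed}

In this last section $G$ is Riemannian, but not necessarily unimodular. We will use the fact that $G$ is isomorphic to $\SU(2)$, to $\widetilde{\SL}_2(\R)$ or to a semidirect product $\R^2\rtimes\R$, and that it is diffeomorphic to $\R^3$ in the last two cases~\cite[\S2]{MP}. In the first case $L$ is definite, and in the second one it is invertible and indefinite. If $G$ is unimodular, with structure constants $c_1,c_2,c_3$ and $N=(\nu_1,\nu_2,\nu_3)$ in an orthonormal eigenbasis of $L$, then $\zeta=\sum_ic_i\nu_i^2$ and
\[4q=(c_1+c_2+c_3-\zeta)^2-4(c_2c_3\nu_1^2+c_3c_1\nu_2^2+c_1c_2\nu_3^2).\]

\begin{theorem}\label{thm:closed}
Let $\Sigma$ be a closed oriented surface and let $G$ be a Riemannian metric Lie group.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $G$ is isomorphic to neither $\R^3$ nor $\SU(2)$, then two isometric immersions of $\Sigma$ into $G$ with the same Gauss map differ by a left-translation.
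\item If $G$ is $\SU(2)$ with a non-round metric, the same holds when $\Sigma$ has genus at least two. Up to order, reparametrizations and left-translations, there is exactly one pair of companion spheres for each $F>0$, and there are no others. Their Gauss map is a diffeomorphism, and their mean curvatures are $\pm\zeta/(2u)$, where $u$ is the positive root of
\begin{equation}\label{eqn:quartic}
\zeta^2u^4+(\zeta^2-4q-F)u^2-F=0.
\end{equation}
\item Every non-round left-invariant metric on $\SU(2)$ admits companion tori.
\end{enumerate}
\end{theorem}

We will use the following observation. If $G$ is diffeomorphic to $\R^3$, then the Gauss map of a closed surface cannot be orthogonal to a fixed non-zero $Z\in\g$. Otherwise the left-invariant field $Z$ would be tangent to the surface, and the closure of $\exp(\R Z)$ would be compact. This is impossible, since a contractible Lie group has no non-trivial compact connected subgroups.

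\subsection{Semidirect products}
Suppose that $G=\R^2\rtimes\R$ is not abelian and contains closed companions. Let $E\in\g$ be a unit vector orthogonal to the abelian ideal $\R^2$. Then $LE=0$, and the left-invariant form $\langle\cdot,E\rangle$ is the differential of a function $z:G\to\R$.

The function $x=\frac12(z\circ\phi-z\circ\widetilde\phi)$ is globally defined on $\Sigma$, and $\df x=\langle\df f,E\rangle$. By~\eqref{eqn:eta}, the form $u\langle J\df f,E\rangle$ is closed as well, which means that $\dv(u\nabla x)=0$. We multiply this equation by $xu/\sqrt{u^2+\delta^2}$ and integrate by parts:
\[\int_\Sigma\frac{u^2|\nabla x|^2}{\sqrt{u^2+\delta^2}}+\int_\Sigma\frac{\delta^2u}{(u^2+\delta^2)^{3/2}}\,x\langle\nabla u,\nabla x\rangle=0.\]
As $\delta\to0$, the second integrand is uniformly bounded and tends to zero pointwise. Hence $\int_\Sigma|u||\nabla x|^2=0$.

On $\{u\neq0\}$ we then have $N=\pm E$, so $LN=0$ and $\nabla u=0$ there. It follows that $u$ is constant. Whether or not this constant is zero, we get $LN\equiv0$. Since $L\neq0$, this contradicts the above observation.

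\subsection{The special linear group}
Suppose that $G=\widetilde{\SL}_2(\R)$ contains closed companions, and choose a unit vector $N_0$ with $\langle LN_0,N_0\rangle=0$. The plane $N_0^\perp$ is a subalgebra. The left cosets of the corresponding subgroup are the fibers of a submersion $z:G\to\R$ onto the universal cover of the projective line. We compare $\phi$ with these cosets, as is usual in this setting~\cite{MP}.

We have $\df(z\circ\phi)=\mu\langle\eta,N_0\rangle$ for a function $\mu$ without zeros. At a maximum point $p$ of $z\circ\phi$ we get $N=\pm N_0$, so $\zeta(p)=0$. The Hessian at $p$ is $\pm\mu\langle SX,(uJ+I)Y\rangle$, and it is semidefinite. Therefore $\det S(p)\geq0$.

We apply Theorem~\ref{thm:main}(b) on the universal cover of $\Sigma$. The observation rules out planar and cylindrical pairs, and $u\not\equiv0$ because $L$ is invertible. Thus $u(p)\neq0$, so $h(p)=0$ and then $S(p)=0$.

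If the pair is rotational, then $T(p)=0$ by~\eqref{eqn:SV}. This makes $\zeta(p)=0$ an eigenvalue of $L$, a contradiction. If it is exceptional, then $A_0(p)=0$, so the planar solution with the same data at $p$ is exceptional too. By Proposition~\ref{prop:exceptional} and analyticity, our pair is planar, again a contradiction. This completes the proof of item (a).

\subsection{The special unitary group}
Now $L$ is definite and not scalar, so $\zeta$ and $u$ have no zeros. Suppose that $\Sigma$ has genus $g\neq1$ and carries a pair of companions. The pull-back of $T\mathbb{S}^2$ by $N$ is isomorphic to $T\Sigma$, so $N$ has degree $1-g\neq0$ and is onto. By Theorem~\ref{thm:main}(b), the lift of the pair to the universal cover is rotational or exceptional.

In the rotational case, $S$ is invertible on a dense set by analyticity. Then~\eqref{eqn:SV} shows that $V$ descends to a non-zero Killing field on $\Sigma$. Hence $g=0$, and the holomorphic differential vanishes. So the pair is exceptional in either case.

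Since $\mathbb{S}^2$ has no line fields, $A_0$ vanishes for some value of $N$. Evaluating~\eqref{eqn:F} there, we get $F>0$. Consequently,
\begin{equation}\label{eqn:convex}
4u^2\det S=U^2\zeta^2-4q>U\zeta^2-4q=UF/u^2>0.
\end{equation}
Thus $N$ is a diffeomorphism and $g=0$. After swapping $\phi$ and $\widetilde\phi$ if necessary, we have $u>0$. Then $u$ is determined as a function of $N$ by~\eqref{eqn:quartic}, which is just~\eqref{eqn:F}. Finally, $\df f=-S^{-1}\df N$ is determined by~\eqref{eqn:Sexc}.

Conversely, given $F>0$, Equation~\eqref{eqn:quartic} has a unique positive root $u(N)$, and this root is simple. Its graph is therefore a regular level set of the first integral~\eqref{eqn:F}, and $S$ is invertible on it by~\eqref{eqn:convex}. The integrable distribution of Proposition~\ref{prop:exceptional} is tangent to the product of $\g$ and this graph, and it projects isomorphically onto $T\mathbb{S}^2$. Hence $-S^{-1}\df N$ is a closed form on $\mathbb{S}^2$, and a primitive $f$ of it solves~\eqref{eqn:system} together with $u$. Proposition~\ref{prop:reduction} and Corollary~\ref{coro:two} complete the proof of item (b).

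As for item (c), we can choose the orientation so that $L$ is positive. Take a unit eigenvector $E$ and $C>0$, and consider the cylinder~\eqref{eqn:cylinder} with $u>0$. The curvature of its base curve $\Gamma$ is a positive even function of the normal, so $\Gamma$ is closed, with length $l=O(\sqrt C)$. Write $f(s,t)=\Gamma(s)+tE$, where $s$ is arc length and $\Gamma'(0)$ is an eigenvector of $L$. Let $\phi_+=\phi$ and $\phi_-=\widetilde\phi$ be the resulting immersions of $\R^2$, normalized so that $\phi_\pm(0,0)$ is the identity. By~\eqref{eqn:eta}, there are homomorphisms $\rho_\pm:\mathbb{Z}\times\R\to G$ such that
\[\phi_\pm(s+nl,t+t')=\rho_\pm(n,t')\,\phi_\pm(s,t).\]

We have $\rho_\pm(0,t)=\exp(tW_\pm)$, where $W_\pm$ is the value of $uJE\pm E$ at $s=0$. The half-turn about $\Gamma'(0)$ is an automorphism that swaps $W_+$ and $W_-$. So the two circles they generate have the same period $t_0$. The element $\rho_\pm(1,0)$ commutes with the corresponding circle, and hence it equals $\exp(\alpha_\pm W_\pm)$ for some $\alpha_\pm\in\R$.

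As $C\to0$, we have $W_\pm\to\pm E$, and $\rho_\pm(1,0)$ tends to the identity. We can therefore choose $\alpha_\pm$ continuous in $C$ and tending to zero. Then $(\alpha_+-\alpha_-)/t_0$ is a continuous function with limit zero, so it is rational for some arbitrarily small values of $C$. If $n\geq1$ is a denominator, then $(0,t_0)$ and $(n,-n\alpha_+)$ lie in the kernels of both $\rho_+$ and $\rho_-$. Thus $\phi$ and $\widetilde\phi$ descend to a common torus, and Theorem~\ref{thm:closed} is proved.\qed

\begin{remark}
The function $u$ in~\eqref{eqn:quartic} and the operator $S$ in~\eqref{eqn:Sexc} are even in $N$, while $J$ and $\df f$ are odd. The antipodal map of $\mathbb{S}^2$ therefore interchanges the two forms in~\eqref{eqn:eta}. It is an intrinsic isometry of each sphere in item (b), and the companion is the reparametrization of that sphere by this isometry.
\end{remark}

\end{document}
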